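\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calK}{\mathcal{K}}
\newcommand{\calR}{\mathcal{R}}
\newcommand{\calW}{\mathcal{W}}
\newcommand{\calX}{\mathcal{X}}
\newcommand{\calY}{\mathcal{Y}}
\newcommand{\rmi}{\mathrm{i}}
\newcommand{\Fro}{\mathrm{Fro}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\ETF}{\operatorname{ETF}}
\newcommand{\UNTF}{\operatorname{UNTF}}
\newcommand{\SUNTF}{\operatorname{SUNTF}}
\newcommand{\abs}[1]{|{#1}|}
\newcommand{\norm}[1]{\|{#1}\|}
\newcommand{\ip}[2]{\langle{#1},{#2}\rangle}
\renewcommand{\labelenumi}{(\alph{enumi})}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
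\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\title{Splitting incoherent filter banks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Equi-isoclinic and equichordal tight fusion frames are optimal packings of subspaces.
Brinkley, Fickus, Jasper and Mixon recently showed that complex isometries with commuting
cross-Gram matrices, such as the channels of a filter bank, are direct sums of sequences of
unit vectors, and they determined when the resulting packing is of either type.
We give a short proof of their theorem.
Instead of reconstructing the summands from a Gram matrix, we use one eigenspace of one
cross-Gram matrix to split all of the isometries in two, and then apply induction.
The filter bank version of the theorem follows by applying each channel to a character.
\end{abstract}

\section{Introduction}

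Let $\Phi_1,\dotsc,\Phi_N$ be $D\times R$ complex matrices with orthonormal columns, where $N\geq2$.
The angles between their images are recorded by the \textit{cross-Gram matrices} $\Phi_m^*\Phi_n$.
In compressed sensing~\cite{EldarKB10} and subspace packing~\cite{ConwayHS96,DhillonHST08},
one wants these matrices to be small whenever $m\neq n$.
How small they can be is governed by the Welch bounds~\cite{Welch74,ConwayHS96,DhillonHST08}:
\begin{equation*}
\max_{m\neq n}\norm{\Phi_m^*\Phi_n}_2^2
\geq\max_{m\neq n}\tfrac1R\norm{\Phi_m^*\Phi_n}_\Fro^2
\geq\tfrac{NR-D}{D(N-1)}.
\end{equation*}
The second inequality is an equality precisely for \textit{equichordal tight fusion frames} (ECTFFs),
and both are equalities precisely for \textit{equi-isoclinic tight fusion frames} (EITFFs).
For $R=1$, these are the \textit{equiangular tight frames} (ETFs).
See~\cite{FickusMW21} for an account of the known constructions, one of the oldest of which
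is to take direct sums~\cite{LemmensS73}.

Brinkley, Fickus, Jasper and Mixon~\cite[Theorem~3.6]{BrinkleyFJM26} proved that the cross-Gram
matrices commute if and only if $(\Phi_n)_{n=1}^N$ is a direct sum of $R$ sequences of unit vectors,
called \textit{layers}.
Such a sum is an EITFF exactly when its layers are ETFs of equal dimension,
and is an ECTFF exactly when they form a \textit{stratified unit norm tight frame} (SUNTF).
They obtained the analogous result for filter banks in~\cite[Theorem~3.12]{BrinkleyFJM26}.
Their proof of the decomposition, the only earlier one we know of, has several stages.
It simultaneously diagonalizes the cross-Gram matrices,
permutes the full $NR\times NR$ Gram matrix into block diagonal form,
factors each block to obtain a layer in an auxiliary space,
and chooses the dimensions of those spaces by counting ranks.
It then returns to the original space using two lemmas on maps with equal Gram matrices.
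The properties of the sum are drawn from a general lemma on direct sums of fusion frames.

In this paper, we prove both theorems in full by working inside the original space.
If a subspace $\calW$ is invariant under the cross-Gram matrices,
then $\Phi_m(\calW^\perp)$ is orthogonal to $\Phi_n(\calW)$ for all $m$ and $n$,
so the isometries split in two.
Commutativity supplies such a $\calW$, and induction completes the decomposition.
This one step replaces all of the stages above.
The only spectral fact it needs is that a complex matrix has an eigenvalue.

The results, the notions of layer and SUNTF, and the idea of reading coherence off diagonal
cross-Gram matrices are all due to~\cite{BrinkleyFJM26}.
What we contribute is the shorter route, whose ingredients are classical.
Our choice of $\calW$ is the textbook first step in diagonalizing a commuting
family~\cite[Section~1.3]{HornJ13}, and transferring an invariant subspace to the ambient space
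is an elementary case of Arveson's lifting of commutants~\cite[Section~1.3]{Arveson69}.
For filter banks we use the polyphase (Zak) transform, which was applied to frames
in~\cite{BolcskeiHF98} and to fusion frames in~\cite{ChebiraFM11};
see~\cite{JohnsonO08,Iverson19} for versions over finite groups.
No result from these works is assumed.
We do not revisit the constructions of SUNTFs in~\cite[Section~4]{BrinkleyFJM26}.

Section~2 fixes terminology.
Section~3 contains the proof of the decomposition (Theorem~\ref{thm.commuting})
and its application to filter banks (Theorem~\ref{thm.filter banks}).

\section{Preliminaries}

A \textit{Euclidean space} is a finite-dimensional Hilbert space, complex unless stated otherwise.
Inner products are linear in the second argument, $\varphi^*$ is the functional $\ip{\varphi}{\cdot\,}$,
and $(\delta_r)_{r\in\calR}$ is the standard basis of $\bbC^\calR$.
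The indices $m$ and $n$ range over $\{1,\dotsc,N\}$, where from now on $N\geq1$.

When $N>1$, the \textit{coherence} of unit vectors $(\varphi_n)$ is
$\max_{m\neq n}\abs{\ip{\varphi_m}{\varphi_n}}$,
and $\mu(K,N)$ denotes the least coherence of $N$ unit vectors in $\bbC^K$.
Unit vectors $(\varphi_n)$ form a \textit{unit norm tight frame} $\UNTF(K,N)$ if their span has
dimension $K$ and their \textit{frame operator} $S=\sum_n\varphi_n\varphi_n^*$ is a multiple of the
identity on that span.
Since $S$ has trace $N$, the multiple is $N/K$.
A $\UNTF(K,N)$ is an $\ETF(K,N)$ if $\abs{\ip{\varphi_m}{\varphi_n}}^2$ takes a single value
$\Lambda$ over all $m\neq n$, in which case
\begin{equation}
\label{eq.angle}
1+(N-1)\Lambda=\ip{\varphi_1}{S\varphi_1}=N/K.
\end{equation}
Following~\cite{BrinkleyFJM26}, a $\SUNTF(K,N,R)$ is a family of $R$ sequences $(\varphi_{r,n})_n$,
each a $\UNTF(K,N)$, for which $\frac1R\sum_r\abs{\ip{\varphi_{r,m}}{\varphi_{r,n}}}^2$
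takes a single value over all $m\neq n$.

\subsection{Fusion frames}

Let $\calX$ and $\calE$ be Euclidean spaces, and let each $\Phi_n:\calX\to\calE$ be an
\textit{isometry}, meaning $\Phi_n^*\Phi_n=I$.
We continue to call the operators $\Phi_m^*\Phi_n$ on $\calX$ cross-Gram matrices.
When $N>1$, the \textit{spectral coherence} of $(\Phi_n)$ is $\max_{m\neq n}\norm{\Phi_m^*\Phi_n}_2$.
The images of $(\Phi_n)$ form a \textit{tight fusion frame} (TFF) for $\calE$ if
$\sum_n\Phi_n\Phi_n^*=AI$ for some $A>0$; for brevity we then call $(\Phi_n)$ itself a TFF.
A TFF is an ECTFF if $\norm{\Phi_m^*\Phi_n}_\Fro$ takes a single value over all $m\neq n$.
It is an EITFF if there is a $\Lambda\geq0$ with $\Phi_m^*\Phi_n\Phi_n^*\Phi_m=\Lambda I$
for all $m\neq n$.

\section{The coherence of commuting systems}

We describe direct sums without leaving $\calX$ and $\calE$.

\begin{definition}
A \textit{layering} of linear maps $\Phi_n:\calX\to\calE$ consists of an orthonormal basis
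$(v_r)_{r\in\calR}$ of $\calX$ and an orthogonal decomposition $\calE=\bigoplus_{r\in\calR}\calE_r$
such that
\begin{equation*}
\varphi_{r,n}:=\Phi_nv_r\in\calE_r\quad\text{for all $r$ and $n$}.
\end{equation*}
The sequence $(\varphi_{r,n})_n$ is its $r$th \textit{layer}.
\end{definition}

In~\cite{BrinkleyFJM26}, the same condition is written as $\Phi_n=U\widehat{\Phi}_nV^*$,
where $U$ and $V$ are unitaries independent of $n$, and
$\widehat{\Phi}_nx=(x(r)\varphi_{r,n})_{r\in\calR}$ maps $\bbC^\calR$ into an external direct sum of
spaces $\calE_r$.
Indeed, a layering gives such a factorization, with $V\delta_r=v_r$ and
$U(y_r)_{r\in\calR}=\sum_ry_r$.
Conversely, such a factorization gives the layering with basis $(V\delta_r)$ and subspaces
$U(\calE_r)$, whose layers are isometric copies of the given ones.
The following is therefore Theorem~3.6 of~\cite{BrinkleyFJM26}.

\begin{theorem}
\label{thm.commuting}
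Let $\calX$ and $\calE$ be complex Euclidean spaces of dimensions $R\geq1$ and $D$,
and let $\Phi_1,\dotsc,\Phi_N:\calX\to\calE$ be isometries.
Their cross-Gram matrices commute with one another if and only if $(\Phi_n)$ has a layering.
For any layering, the layers consist of unit vectors and the following hold.
\begin{enumerate}
\item
If $N>1$, the spectral coherence of $(\Phi_n)$ is the largest coherence of a layer.
It is at least $\mu(\lfloor D/R\rfloor,N)$, with equality if every layer has this coherence.

\item
$(\Phi_n)$ is a TFF if and only if $K:=D/R$ is an integer and every layer is a $\UNTF(K,N)$,
in which case the $r$th layer spans $\calE_r$.
Such a TFF is an EITFF if and only if every layer is an $\ETF(K,N)$,
and is an ECTFF if and only if the layers form a $\SUNTF(K,N,R)$.
\end{enumerate}
\end{theorem}

\begin{proof}
($\Leftarrow$)
Given a layering, $\ip{v_r}{\Phi_m^*\Phi_nv_s}=\ip{\varphi_{r,m}}{\varphi_{s,n}}$ vanishes for
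$r\neq s$.
In the basis $(v_r)$ we thus have
\begin{equation}
\label{eq.diagonal}
\Phi_m^*\Phi_n=\diag\bigl(\ip{\varphi_{r,m}}{\varphi_{r,n}}\bigr)_{r\in\calR}.
\end{equation}
These matrices commute, and taking $m=n$ shows that each $\varphi_{r,n}$ is a unit vector.

($\Rightarrow$)
We induct on $R$.
If $R=1$, take any unit vector in $\calX$ and the single summand $\calE$.
If $R>1$, some nonzero proper subspace $\calW$ of $\calX$ is invariant under all the cross-Gram
matrices: if they are all scalar, take any line; otherwise take an eigenspace of a nonscalar one,
which the others preserve because they commute with it.
Let $\calY:=\Phi_1(\calW)+\dotsb+\Phi_N(\calW)$.
For $x\in\calW^\perp$ and $w\in\calW$,
\begin{equation*}
\ip{\Phi_mx}{\Phi_nw}=\ip{x}{\Phi_m^*\Phi_nw}=0.
\end{equation*}
Thus each $\Phi_m$ is the direct sum of an isometry $\calW\to\calY$ and an isometry
$\calW^\perp\to\calY^\perp$.
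The cross-Gram matrices of these two smaller sequences are the diagonal blocks of the original ones,
so within each sequence they commute.
By induction, each sequence has a layering, and together these form a layering of $(\Phi_n)$.

(a)
By~\eqref{eq.diagonal}, $\norm{\Phi_m^*\Phi_n}_2=\max_r\abs{\ip{\varphi_{r,m}}{\varphi_{r,n}}}$,
which gives the first claim.
The dimensions of the $R$ spaces $\calE_r$ sum to $D$, so one of them embeds isometrically in
$\bbC^{\lfloor D/R\rfloor}$.
Its layer has coherence at least $\mu(\lfloor D/R\rfloor,N)$, and the rest follows.

(b)
Since $\sum_rv_rv_r^*=I$, we have
\begin{equation*}
\sum_n\Phi_n\Phi_n^*=\sum_r\sum_n\varphi_{r,n}\varphi_{r,n}^*=\bigoplus_rS_r,
\end{equation*}
where $S_r$ is the frame operator of the $r$th layer, acting on $\calE_r$.
If this sum is $AI$ with $A>0$, then every $S_r=AI$, and taking traces gives $\dim\calE_r=N/A$.
The spaces $\calE_r$ therefore all have dimension $K=D/R$, and each layer is a $\UNTF(K,N)$
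spanning $\calE_r$.
Conversely, if each layer is a $\UNTF(K,N)$, then the dimensions of their spans sum to $RK=D$.
These spans must then be the spaces $\calE_r$, so every $S_r=\frac NKI$ and $(\Phi_n)$ is a TFF.

Now consider such a TFF.
By~\eqref{eq.diagonal},
$\norm{\Phi_m^*\Phi_n}_\Fro^2=\sum_r\abs{\ip{\varphi_{r,m}}{\varphi_{r,n}}}^2$,
so it is an ECTFF exactly when its layers form a SUNTF.
Also by~\eqref{eq.diagonal}, it is an EITFF exactly when
$\abs{\ip{\varphi_{r,m}}{\varphi_{r,n}}}^2$ takes a single value over all $r$ and all $m\neq n$.
This says that the layers are ETFs with a common $\Lambda$,
and by~\eqref{eq.angle} their values of $\Lambda$ agree automatically.
\end{proof}

\begin{example}
\label{ex.real}
To see how layers are read off, consider the construction in~\cite[Remark~3.8]{BrinkleyFJM26}.
Write unit vectors $\psi_n\in\bbC^K$ as $a_n+\rmi b_n$ with $a_n,b_n\in\bbR^K$, and set
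\begin{equation*}
\Phi_n:=\begin{bmatrix}a_n&-b_n\\b_n&a_n\end{bmatrix},
\quad\text{so that}\quad
\Phi_m^*\Phi_n=\begin{bmatrix}s&-t\\t&s\end{bmatrix}
\quad\text{where}\quad
s+\rmi t=\ip{\psi_m}{\psi_n}.
\end{equation*}
The line $\calW$ spanned by $(1,-\rmi)$ is invariant, and $\calW^\perp$ is spanned by $(1,\rmi)$.
The map $\Phi_n$ sends these two vectors to $(\psi_n,-\rmi\psi_n)$ and
$(\overline{\psi_n},\rmi\overline{\psi_n})$.
The two layers are thus isometric copies of $(\psi_n)$ and its complex conjugate.
\end{example}

\begin{remark}
The proof uses complex scalars only to find an eigenspace.
Real symmetric matrices also have eigenspaces, so real isometries have a real layering whenever
their cross-Gram matrices commute and are symmetric.
By~\eqref{eq.diagonal}, both conditions are necessary.
In Example~\ref{ex.real}, symmetry fails as soon as some $\ip{\psi_m}{\psi_n}$ is not real.
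\end{remark}

\subsection{Filter banks}

Let $\calG$ be a subgroup of order $G$ and index $K$ in a finite abelian group $\calH$,
and let $\calK$ be a set of coset representatives.
Let $\widehat{\calG}$ be the group of characters of $\calG$.
We use the standard fact that the vectors $v_\gamma:=G^{-1/2}\gamma$, for $\gamma\in\widehat{\calG}$,
form an orthonormal basis of $\bbC^\calG$.

\begin{definition}
The \textit{filter bank} of $f_1,\dotsc,f_N\in\bbC^\calH$ has \textit{channels}
$\Phi_n:\bbC^\calG\to\bbC^\calH$ and \textit{polyphase vectors} $p_{\gamma,n}\in\bbC^\calK$,
$\gamma\in\widehat{\calG}$, given by
\begin{equation*}
(\Phi_nx)(h):=\sum_{g\in\calG}x(g)f_n(h-g),
\qquad
p_{\gamma,n}(k):=\sum_{g\in\calG}\overline{\gamma(g)}f_n(k+g).
\end{equation*}
\end{definition}

The columns of $\Phi_n$ are the $\calG$-translates of $f_n$.
Fourier inversion on each coset gives $f_n(k+g)=\frac1G\sum_\gamma\gamma(g)p_{\gamma,n}(k)$
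and shows that every choice of polyphase vectors comes from exactly one filter bank.
The next result is Theorem~3.12 of~\cite{BrinkleyFJM26}.

\begin{theorem}
\label{thm.filter banks}
The channels $\Phi_n$ are all isometries if and only if the $p_{\gamma,n}$ are all unit vectors.
In that case the following hold.
\begin{enumerate}
\item
If $N>1$, then $(\Phi_n)$ has the least spectral coherence among such filter banks,
for fixed $\calG$, $\calH$ and $N$, if and only if every $(p_{\gamma,n})_n$ has coherence $\mu(K,N)$.

\item
$(\Phi_n)$ is a TFF if and only if every $(p_{\gamma,n})_n$ is a $\UNTF(K,N)$.
It is an EITFF if and only if each of these sequences is an $\ETF(K,N)$,
and an ECTFF if and only if together they form a $\SUNTF(K,N,G)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Define $U_\gamma:\bbC^\calK\to\bbC^\calH$ by $(U_\gamma y)(k+g):=v_\gamma(g)y(k)$ for
$k\in\calK$ and $g\in\calG$.
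The vectors $U_\gamma\delta_k$ place a copy of the basis $(v_\gamma)$ on each coset,
so they form an orthonormal basis of $\bbC^\calH$.
Hence the $U_\gamma$ are isometries whose images $\calE_\gamma$ decompose $\bbC^\calH$ orthogonally.
Moreover,
\begin{equation*}
(\Phi_nv_\gamma)(k+g)
=\sum_{g'\in\calG}v_\gamma(g-g')f_n(k+g')
=v_\gamma(g)p_{\gamma,n}(k),
\end{equation*}
that is, $\Phi_nv_\gamma=U_\gamma p_{\gamma,n}$.
So $(v_\gamma)$ and $(\calE_\gamma)$ form a layering whose layers are isometric copies of the
sequences $(p_{\gamma,n})_n$.
In particular, $\Phi_n$ maps an orthonormal basis to orthogonal vectors of norms
$\norm{p_{\gamma,n}}$, which proves the first claim.
Part~(b) is now Theorem~\ref{thm.commuting}(b) with $R=G$ and $D=GK$.
By Theorem~\ref{thm.commuting}(a), the spectral coherence is the largest coherence of the sequences
$(p_{\gamma,n})_n$.
These can be chosen freely and independently in $\bbC^\calK$, which gives~(a).
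\end{proof}

\begin{remark}
We also recover the fact, noted in~\cite{BrinkleyFJM26}, that every complex TFF with commuting
cross-Gram matrices is a filter bank up to unitaries on $\calX$ and $\calE$.
By Theorem~\ref{thm.commuting}, it has $R$ layers, each in a space of dimension $K=D/R$.
Take cyclic groups $\calG\leq\calH$ of orders $R$ and $D$, identify each of these spaces with
$\bbC^\calK$, and use the layers as polyphase vectors.
\end{remark}

\end{document}
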